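\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bd}{{\mathrm{bd}}\,}
\newcommand{\inte}{{\mathrm{int}}\,}
\newcommand{\relint}{{\mathrm{relint}}\,}

\begin{document}

\title{Local functionals of convex bodies:\\ A short proof of Weil's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Weil proved that a local functional on convex bodies is a valuation, splits into homogeneous parts, and is described on polytopes by simple additive functions of the normal cones. We give a short, self-contained proof. Additivity comes from a single excision identity and passes to the functions on cones by polarity. We also obtain the iterated translative integral formulas by applying the theorem to a product of bodies.
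\end{abstract}

\section{Introduction}

In \cite{W1,W2}, Weil studied functionals of convex bodies which can be localized in the way the intrinsic volumes are localized by the curvature measures. The basic result \cite[Theorem 2.1]{W2} says that translation covariance, local determination and weak continuity force such a localization to be additive and to split into homogeneous parts, which have an explicit form on polytopes. The recent work of Schuhmacher and Wannerer \cite{SchW} quotes these facts and builds on them.

The substantial part of the theorem is additivity. Weil starts from a formula which expresses the measure of a polytope through functions $f_j$ of its normal cones. He splits a face by adding a short segment, and deduces from the Portmanteau theorem that $f_j$ is weakly additive. A theorem on valuations of spherical polytopes makes $f_j$ additive. This is transferred to polytopes, and then to convex bodies by a lemma on simultaneous approximation with convex union.

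We argue in the opposite direction. If $M=K\cup L$ is convex and $R$ is a parallel body of $K$, then local determination alone gives
\[
\Phi(M,\cdot)-\Phi(L,\cdot)=\Phi(M\cap R,\cdot)-\Phi(L\cap R,\cdot).
\]
As $R$ shrinks to $K$, this becomes the additivity of $\Phi$. Moreover, $f_j(N)$ is a value of $\Phi$ at the polar cone of $N$, so $f_j$ is additive too. These two observations replace the whole chain above, and no result from valuation theory is needed.

Our other ingredients are known, and we include their proofs. The formula for polytopes and the resulting homogeneous decomposition go back to Schneider \cite{S78}, Kiderlen and Weil \cite{KW}, and Weil \cite{W1,W2}. The work closest to our additivity argument is that of Knoerr, who showed that continuity and locality imply the valuation property for functionals on convex functions \cite[Theorem A]{K1} and for area measures \cite[Theorem 3.1]{K2}. The latter proof also perturbs the two bodies and passes to a limit, so this principle is not new. There, however, locality refers to support functions on the sphere. For locality in space, which is Weil's setting, one enlarged body suffices and there are no cases to distinguish.

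The theorem is stated in Section 2 and proved in Section 3. In Section 4 we derive the translative formulas \cite[Theorems 4.1 and 4.2]{W2}. The proofs in \cite{W2,HW} rest on a computation with faces in general position, which we avoid.

\section{Definitions and basic result}

We write $\cK$ for the nonempty compact convex subsets of $\R^d$, with the Hausdorff metric, $B^d$ for the unit ball, $\lambda$ for Lebesgue measure and $V_d$ for volume. For a closed convex set $F$, let $\lambda_F$ be the Lebesgue measure of its affine hull, restricted to $F$ (a unit mass if $F$ is a point). The set of $j$-faces of a polytope $P$ is $\cF_j(P)$, where $P$ counts as a face of itself, and $N(P,F)$ is the normal cone at the face $F$.

Let $\cC_m$ be the class of polyhedral convex cones with apex $0$ and dimension at most $m$. Intersection with the unit sphere identifies $\cC_{d-j}$ with the spherical polytopes of dimension at most $d-j-1$, which are used in \cite{W2}. A function on $\cC_m$ is {\it simple} if it vanishes on cones of dimension less than $m$. A map $\psi$ on $\cK$ or $\cC_m$ is {\it additive}, or a {\it valuation}, if
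\[
\psi(K\cup L)+\psi(K\cap L)=\psi(K)+\psi(L)
\]
whenever $K$, $L$ and $K\cup L$ belong to its domain.

A {\it local kernel} $\Phi$ assigns to each $K\in\cK$ a finite signed Borel measure $\Phi(K,\cdot)$ on $\R^d$, subject to three conditions:
\begin{itemize}
\item {\it translation covariance:} $\Phi(K+x,A+x)=\Phi(K,A)$;
\item {\it local determination:} if $U$ is open and $K\cap U=L\cap U$, then $\Phi(K,\cdot)$ and $\Phi(L,\cdot)$ agree on the Borel subsets of $U$;
\item {\it continuity:} $K\mapsto\Phi(K,\cdot)$ is weakly continuous.
\end{itemize}
The total mass $\varphi(K)=\Phi(K,\R^d)$ is then a {\it local functional} with {\it local extension} $\Phi$. We call $\Phi$ {\it $j$-homogeneous} if $\Phi(\alpha K,\alpha A)=\alpha^j\Phi(K,A)$ for $\alpha>0$, and similarly for $\varphi$.

Weil also requires that $\Phi(K,A)$ be measurable in $K$. As noted in \cite{SchW}, this is automatic. Indeed, for any weakly continuous family of finite signed measures, the sets $A$ whose measure depends measurably on the parameter form a Dynkin system. It contains the open sets, whose indicators are bounded pointwise limits of continuous functions.

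\begin{theorem}[Weil]\label{main}
Let $\varphi$ be a local functional on $\cK$ with local extension $\Phi$.
\begin{enumerate}
\item[\rm(a)] There are unique $j$-homogeneous local functionals $\varphi^{(j)}$ and unique $j$-homogeneous local kernels $\Phi^{(j)}$ with
\begin{equation}\label{dec}
\varphi=\sum_{j=0}^d\varphi^{(j)},\qquad \Phi=\sum_{j=0}^d\Phi^{(j)}.
\end{equation}
The kernel $\Phi^{(j)}$ is a local extension of $\varphi^{(j)}$. For some $c_d\in\R$, we have $\Phi^{(d)}(K,\cdot)=c_d\lambda(K\cap\cdot)$ and $\varphi^{(d)}=c_dV_d$.
\item[\rm(b)] For each $j$ there is a unique simple function $f_j$ on $\cC_{d-j}$ such that, for all polytopes $P$,
\begin{equation}\label{faces}
\Phi^{(j)}(P,\cdot)=\sum_{F\in\cF_j(P)}f_j(N(P,F))\,\lambda_F .
\end{equation}
The function $f_j$ is additive, and $f_d(\{0\})=c_d$.
\item[\rm(c)] $\Phi$, $\varphi$ and all $\Phi^{(j)}$, $\varphi^{(j)}$ are additive.
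\item[\rm(d)] If $\Phi\ge0$, then $\varphi$ and all $f_j$, $\Phi^{(j)}$, $\varphi^{(j)}$ are nonnegative.
\end{enumerate}
\end{theorem}

\section{Properties of local functionals}

We prove Theorem \ref{main} in four steps.

\begin{proof}
{\it Step 1: Every local kernel is additive.}
Let $K,L$ and $M=K\cup L$ belong to $\cK$. Since $M$ is connected, $K\cap L\ne\emptyset$. For $R=K+\varepsilon B^d$ with $\varepsilon>0$, we claim that
\begin{equation}\label{exc}
\Phi(M,\cdot)-\Phi(L,\cdot)=\Phi(M\cap R,\cdot)-\Phi(L\cap R,\cdot).
\end{equation}
In the open set $\inte R$, intersecting with $R$ changes neither $M$ nor $L$, so the two sides agree there. In the open set $\R^d\setminus K$, the bodies $M$ and $L$ coincide, and so do $M\cap R$ and $L\cap R$, so both sides vanish there. The two open sets cover $\R^d$, which proves \eqref{exc}.

As $\varepsilon\downarrow0$, the bodies $M\cap R$ and $L\cap R$ decrease to $K$ and $K\cap L$. By compactness, they converge in the Hausdorff metric. Hence
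\[
\Phi(M,\cdot)-\Phi(L,\cdot)=\Phi(K,\cdot)-\Phi(K\cap L,\cdot).
\]

\medskip\noindent
{\it Step 2: Cones and polytopes.}
If $A$ is a Borel subset of a bounded open set which misses $K$, then for large $\|x\|$
\[
\Phi(K,A)=\Phi(K+x,A)=\Phi(K,A-x),
\]
and the last term tends to $0$ as $\|x\|\to\infty$, because the measure is finite. So $\Phi(K,\cdot)$ is concentrated on $K$, and it is consistent with local determination to put $\Phi(\emptyset,\cdot)=0$.

For a closed convex set $T$ and a bounded Borel set $A$, define $\Phi(T,A)=\Phi(T\cap W,A)$, where $W$ is a cube with $A\subset\inte W$. By local determination, the choice of $W$ is irrelevant. This extension is again translation covariant, locally determined and additive.

Let $N$ be a polyhedral cone, $N^\circ$ its polar cone and $N^\perp$ the subspace orthogonal to $N$. Translations by vectors of $N^\perp$ preserve $N^\circ$. Thus $\Phi(N^\circ,\cdot)$ is translation invariant on the bounded Borel subsets of $N^\perp$. It is therefore a multiple of Lebesgue measure there, as one sees on half-open dyadic cubes:
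\begin{equation}\label{cone}
\Phi(N^\circ,A)=f(N)\,\lambda_{N^\perp}(A)\qquad\text{for bounded Borel sets }A\subset N^\perp .
\end{equation}
Let $F$ be a face of a polytope $P$, let $N=N(P,F)$ and $x\in F$. Then $x+N^\perp$ is the affine hull of $F$, and $P$ coincides with $x+N^\circ$ in a neighbourhood of $\relint F$. Hence $\Phi(P,\cdot)=f(N)\lambda_F$ on $\relint F$. The relative interiors of the faces partition $P$, so
\begin{equation}\label{poly}
\Phi(P,\cdot)=\sum_{j=0}^d\sum_{F\in\cF_j(P)}f(N(P,F))\,\lambda_F .
\end{equation}

\medskip\noindent
{\it Step 3: The associated functions.}
For $N\in\cC_{d-j}$, put $f_j(N)=f(N)$ if $\dim N=d-j$, and $f_j(N)=0$ otherwise. In both cases, \eqref{cone} gives
\begin{equation}\label{fj}
f_j(N)=\Phi(N^\circ,Q)\qquad\text{for every $j$-dimensional unit cube }Q\subset N^\perp ,
\end{equation}
since in the second case $Q$ is a null set in $N^\perp$. In particular, $\Phi\ge0$ implies $f_j\ge0$.

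Let $N_1,N_2,N_1\cup N_2\in\cC_{d-j}$. Then
\[
(N_1\cup N_2)^\circ=N_1^\circ\cap N_2^\circ,\qquad (N_1\cap N_2)^\circ=N_1^\circ\cup N_2^\circ .
\]
Only the inclusion $\subset$ in the second equation needs an argument. If $x\notin N_1^\circ\cup N_2^\circ$, choose $u_i\in N_i$ with $\langle x,u_i\rangle>0$. The segment $[u_1,u_2]$ lies in $N_1\cup N_2$, so it meets $N_1\cap N_2$, and thus $x\notin(N_1\cap N_2)^\circ$. Now one cube $Q\subset(N_1\cup N_2)^\perp$ serves in \eqref{fj} for all four cones, and the additivity of $\Phi$ is that of $f_j$.

\medskip\noindent
{\it Step 4: The homogeneous parts.}
Inverting a Vandermonde matrix, choose numbers $a_{jr}$ with $\sum_{r=1}^{d+1}a_{jr}r^m=\delta_{jm}$ for $0\le j,m\le d$. Define
\begin{equation}\label{part}
\Phi^{(j)}(K,A)=\sum_{r=1}^{d+1}a_{jr}\,\Phi(rK,rA),\qquad \varphi^{(j)}(K)=\sum_{r=1}^{d+1}a_{jr}\,\varphi(rK).
\end{equation}
Each map $(K,A)\mapsto\Phi(rK,rA)$ is a local kernel. Hence $\Phi^{(j)}$ is a local kernel, with total mass $\varphi^{(j)}$, and (c) follows from Step 1.

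Dilation preserves normal cones, and $\lambda_{rF}(rA)=r^{\dim F}\lambda_F(A)$. So inserting \eqref{poly} into \eqref{part} gives \eqref{faces}. On polytopes we can now read off \eqref{dec}, the homogeneity of $\Phi^{(j)}$, the form of $\Phi^{(d)}$ with $c_d=f(\{0\})$, and (d). By weak continuity and the density of polytopes, all of these hold on $\cK$.

Finally, the summands of any homogeneous decomposition \eqref{dec} satisfy \eqref{part}, by the choice of the $a_{jr}$, so they are unique. A polyhedral cone $N$ of dimension $d-j$ is the normal cone of $N^\circ\cap[-1,1]^d$ at the $j$-face $N^\perp\cap[-1,1]^d$. Evaluating \eqref{faces} on the relative interior of this face shows that $f_j$ is unique.
\end{proof}

The argument of Step 1 also gives the inclusion--exclusion formula, which is obtained in the appendix of \cite{W2}. Suppose that $K_1,\dots,K_m\in\cK$ have a convex union $M$, and let $R_i=K_i+\varepsilon B^d$. Then
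\[
\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,\Phi\Big(M\cap\bigcap_{i\in I}R_i,\cdot\Big)=0 ,
\]
because all terms vanish outside $M$, and in $\inte R_i$ the terms for $I\not\ni i$ and $I\cup\{i\}$ cancel. Letting $\varepsilon\downarrow0$ replaces each $R_i$ by $K_i$.

\section{Translative integral formulas}

As in \cite{W2}, a {\it standard functional} is a continuous, translation invariant real valuation on $\cK$, with value $0$ at $\emptyset$. We use two classical results in this section.
\begin{itemize}
\item Every standard functional is a sum of $j$-homogeneous standard functionals, $j=0,\dots,d$ (McMullen \cite{McM}).
\item If two convex bodies $K,L$ cannot be separated by a hyperplane, and if $K_i\to K$, $L_i\to L$, then $K_i\cap L_i$ is eventually nonempty and converges to $K\cap L$ \cite[Theorem 1.8.10]{S}.
\end{itemize}
By McMullen's theorem and Theorem \ref{main}, it is enough to treat one homogeneous part at a time. Fix $k\ge2$ and $j\in\{0,\dots,d\}$, and put $n=(k-1)d+j$. Throughout, $m=(m_1,\dots,m_k)$ ranges over the elements of $\{0,\dots,d\}^k$ with sum $n$; this forces $m_i\ge j$. Integrals with respect to $dx$ are Lebesgue integrals over $x=(x_2,\dots,x_k)\in(\R^d)^{k-1}$, and $A^y=A+y$.

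\begin{theorem}[Weil]\label{trans}
{\rm(a)} Let $\Phi$ be a $j$-homogeneous local kernel. There are unique finite signed measures $\Phi_m(K_1,\dots,K_k;\cdot)$ on $(\R^d)^k$ such that
\begin{align}
&\int\Phi(K_1\cap K_2^{x_2}\cap\dots\cap K_k^{x_k},\,A_1\cap A_2^{x_2}\cap\dots\cap A_k^{x_k})\,dx\nonumber\\
&\qquad=\sum_m\Phi_m(K_1,\dots,K_k;A_1\times\dots\times A_k)\label{loc}
\end{align}
for all $K_i\in\cK$ and Borel sets $A_i$, and such that the term with index $m$ is homogeneous of degree $m_i$ in $(K_i,A_i)$. They depend weakly continuously on $(K_1,\dots,K_k)$.

{\rm(b)} Let $\varphi$ be a $j$-homogeneous standard functional. There are unique functionals $\varphi_m$ on $\cK^k$, homogeneous of degree $m_i$ in $K_i$, such that
\begin{equation}\label{glob}
\int\varphi(K_1\cap K_2^{x_2}\cap\dots\cap K_k^{x_k})\,dx=\sum_m\varphi_m(K_1,\dots,K_k).
\end{equation}
They are standard functionals in each variable, and are unchanged if the $m_i$ and the $K_i$ are permuted in the same way. If $\varphi$ is the total mass of the kernel in {\rm(a)}, then $\varphi_m$ is the total mass of $\Phi_m$.
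\end{theorem}

We regard the intersections as sections of a product by translates of the diagonal. This is a familiar device, which also underlies Alesker's product of valuations \cite{A}. Put
\[
\iota_x(z)=(z,z-x_2,\dots,z-x_k),\qquad S_x=\iota_x^{-1}(S)\quad\text{for }S\subset(\R^d)^k .
\]
Then $(A_1\times\dots\times A_k)_x=A_1\cap A_2^{x_2}\cap\dots\cap A_k^{x_k}$.

\begin{lemma}\label{lift}
For $\Phi$ and $\varphi$ as in Theorem \ref{trans}, the formulas
\[
\hat\Phi(C,A)=\int\Phi(C_x,A_x)\,dx,\qquad\hat\varphi(C)=\int\varphi(C_x)\,dx
\]
define a local kernel and a standard functional on the convex bodies $C$ of $(\R^d)^k$. Both are $n$-homogeneous.
\end{lemma}

\begin{proof}
The image of $\iota_x$ is the fibre over $x$ of the linear map $\pi(z_1,\dots,z_k)=(z_1-z_2,\dots,z_1-z_k)$. If $x\notin\pi C$, then $C_x$ is empty, and stays so under small changes of $(C,x)$. If $x\in\inte\pi C$ and $\rho$ is large, then no hyperplane separates $C$ from $\iota_x(\rho B^d)$: it would contain the whole fibre and project to a hyperplane supporting $\pi C$ at $x$. So $C_x$ is continuous at $(C,x)$ unless $x$ lies in the null set $\bd\pi C$.

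The bodies in a fixed ball form a compact set. On it, $\varphi$ is bounded, and so is the total variation of $\Phi$, by the uniform boundedness principle. It follows that $\varphi(C_x)$ and $\int g\circ\iota_x\,d\Phi(C_x,\cdot)$, for bounded continuous $g$, are continuous at $(C,x)$ whenever $x\notin\bd\pi C$. They are also bounded and vanish outside a bounded set of $x$, locally uniformly in $C$. Thus the integrals in the lemma exist (for Borel sets $A$, use the measurability remark in Section 2). Dominated convergence shows that $\hat\Phi(C,\cdot)$ is a finite signed measure, and that $\hat\Phi$ and $\hat\varphi$ are continuous.

Local determination and additivity hold for each $x$ separately. Translation covariance, invariance and homogeneity follow by substitution from
\[
(S+\iota_y(t))_x=S_{x-y}+t,\qquad(\alpha S)_x=\alpha S_{x/\alpha},
\]
since every vector of $(\R^d)^k$ has the form $\iota_y(t)$.
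\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $C=K_1\times\dots\times K_k$. The left sides of \eqref{loc} and \eqref{glob} are $\hat\Phi(C,A_1\times\dots\times A_k)$ and $\hat\varphi(C)$. For $r\in(0,\infty)^k$ let $D_r(z_1,\dots,z_k)=(r_1z_1,\dots,r_kz_k)$. In analogy with \eqref{part}, define
\begin{equation}\label{mixed}
\Phi_m(K_1,\dots,K_k;A)=\sum_{r\in\{1,\dots,d+1\}^k}a_{m_1r_1}\cdots a_{m_kr_k}\,\hat\Phi(D_rC,D_rA),
\end{equation}
and define $\varphi_m$ in the same way from $\hat\varphi(D_rC)$. These expressions are continuous in $(K_1,\dots,K_k)$, and the assertion about total masses is clear.

(a) We claim that
\begin{equation}\label{expand}
\hat\Phi(D_rC,D_rA)=\sum_m r_1^{m_1}\cdots r_k^{m_k}\,\Phi_m(K_1,\dots,K_k;A).
\end{equation}
By continuity, we may assume that the $K_i$ are polytopes. Theorem \ref{main}, applied to $\hat\Phi$, expresses $\hat\Phi(C,\cdot)$ as a sum \eqref{faces} over the $n$-faces $F=F_1\times\dots\times F_k$ of $C$. The map $D_r$ leaves the normal cone $\prod_iN(K_i,F_i)$ unchanged and multiplies $\lambda_F$ by $\prod_ir_i^{\dim F_i}$. So the left side of \eqref{expand} is a linear combination of the monomials on the right, and \eqref{mixed} extracts its coefficients.

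Taking $r=(1,\dots,1)$ gives \eqref{loc}, and homogeneity follows by comparing coefficients in $D_rD_s$. Any measures with the stated properties satisfy \eqref{expand} on product sets, which proves uniqueness.

(b) In each variable, $\hat\varphi(K_1\times\dots\times K_k)$ is a standard functional; hence so is $\varphi_m$. By McMullen's theorem, $\hat\varphi(D_rC)$ is a polynomial of degree at most $d$ in each $r_i$ separately. Interpolating in one variable after another shows that it is a polynomial in $r$. As $\hat\varphi$ is $n$-homogeneous, only monomials of total degree $n$ occur. So \eqref{expand} holds for $\hat\varphi$ and $\varphi_m$, and we conclude as in (a).

It remains to see that the integral in \eqref{glob} is symmetric. This is clear for $K_2,\dots,K_k$. To exchange $K_1$ and $K_2$, translate the intersection by $-x_2$ and use the volume preserving substitution $x\mapsto(-x_2,x_3-x_2,\dots,x_k-x_2)$.
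\end{proof}

The uniqueness argument involves only dilates of the given bodies. For polytopes, $\Phi_m$ therefore agrees with the mixed measure of \cite[Theorem 5.1]{W1}, which satisfies \eqref{loc} and has the same homogeneity.

\begin{thebibliography}{99}

\bibitem{A} S. Alesker, The multiplicative structure on continuous polynomial valuations, Geom. Funct. Anal. 14 (2004) 1--26.

\bibitem{HW} J. H\"orrmann, W. Weil, Valuations and Boolean models, arXiv:1510.07910 (2015).

\bibitem{KW} M. Kiderlen, W. Weil, Measure-valued valuations and mixed curvature measures of convex bodies, Geom. Dedicata 76 (1999) 291--329.

\bibitem{K1} J. Knoerr, Polynomial local functionals on convex functions, arXiv:2512.15402 (2025).

\bibitem{K2} J. Knoerr, Translation invariant area measures on convex bodies, arXiv:2605.30927 (2026).

\bibitem{McM} P. McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, Proc. London Math. Soc. (3) 35 (1977) 113--135.

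\bibitem{S78} R. Schneider, Curvature measures of convex bodies, Ann. Mat. Pura Appl. 116 (1978) 101--134.

\bibitem{S} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{SchW} J. Schuhmacher, T. Wannerer, Translation invariant curvature measures of convex bodies, arXiv:2601.14193 (2026).

\bibitem{W1} W. Weil, Integral geometry of translation invariant functionals, I: The polytopal case, Adv. in Appl. Math. 66 (2015) 46--79.

\bibitem{W2} W. Weil, Integral geometry of translation invariant functionals, II: The case of general convex bodies, arXiv:1508.01142 (2015).

\end{thebibliography}
\end{document}
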